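# Critical temperature of the Morse cell fluid near its limit of stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional cell fluid with the Morse potential, with no truncation of the grand partition function and no mean-field or long-range limit. Let ε be the excess of repulsion over attraction, in units of the total attraction. We prove that the critical temperature is

$$T_c=\frac{\ln(1/\varepsilon)}{2\pi^2g}+O(\ln\ln(1/\varepsilon)),\qquad \varepsilon\to0,$$

where g is the lattice Green function of the attraction at the origin. At every fixed fraction of $T_c$ below one, and for small ε, the isotherm contains infinitely many first-order transitions. Their densities and chemical potentials are found asymptotically. At low temperatures, for every ε > 0, there is a transition between any two consecutive integer densities. The proofs rest on a Gaussian domination inequality for integer shifts, which does not need reflection positivity.

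## 1. Introduction

To derive a first-order transition from a pair potential, one must control density fluctuations on all scales. The cell fluid of Kozlovskii and Dobush [1] is a convenient setting for this problem. Each cell may hold any number of particles, and the interaction depends only on the cells that the particles occupy. For the Morse potential, an equation of state and a coexistence curve were obtained in [1] from a quartic truncation and a mean-field approximation. Later work added Gaussian fluctuations [2] and a renormalization group treatment [3], keeping the truncation.

Exact results for this model concern its Curie–Weiss version. There phase coexistence was proved in [4], and a sequence of transitions was found numerically [5]. At the limit of stability the computed critical temperatures increase along the sequence [6].

Transitions have also been proved for fluids with Kac-type four-body forces [7], for large boxes with a reflection positive nearest-neighbour coupling [8], for saturated interactions [9], and for specially constructed radial potentials [10]. These results do not cover the Morse cell fluid. To our knowledge, neither the existence of its transitions nor the location of its critical temperature has been established rigorously.

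Our objective is to prove the first and to find the second asymptotically. The small parameter is the monopole activity of the Coulomb gas dual to the discrete Gaussian model, familiar from Polyakov [11] and Göpfert and Mack [12]. Our basic inequality has the form of Gaussian domination [13], but it comes from the four functions theorem [14]. Monotone comparison of shifted height functions is used for a different purpose in [15]. The low-temperature part of our theorem resembles the layering results of Pirogov–Sinai theory [16]. The main result concerns temperatures that tend to infinity.

Section 2 defines the model and states the theorem. Section 3 contains the inequality and a functional representation of the grand partition function (GPF). Sections 4 and 5 treat temperatures above and below the critical one. Section 6 gives conclusions, and the appendices contain the auxiliary proofs.

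## 2. The cell model and its phase diagram

The cells are cubes of side λ, labelled by $x\in\Lambda=(\mathbb Z/N\mathbb Z)^3$, with occupation numbers $n_x\ge0$. As in [1], the energy is $\frac12\sum_{x,y}\tilde U(x-y)n_xn_y$, where $\tilde U$ is the periodization of

$$\tilde U(x)=D\left[e^{-2(\lambda|x|-1)/\alpha}-2e^{-(\lambda|x|-1)/\alpha}\right].$$

We keep lattice sums throughout, and do not replace them by Fourier integrals.

Take $-\sum_{x\ne0}\tilde U(x)$ as the unit of energy and set $k_B=1$. Define

$$J(x)=-\tilde U(x)\ \ (x\neq0),\qquad J(0)=0,\qquad L=1-J,\qquad \varepsilon=\sum_x\tilde U(x),$$

where kernels act by convolution. We use only that the probability kernel J has cubic symmetry and that, for some $j_0>0$,

$$J\ge0,\qquad J(e_1)\ge j_0,\qquad \sum_xJ(x)e^{j_0|x|}\le1/j_0. \tag{2.1}$$

The Morse potential has these properties whenever $\lambda>1-\alpha\ln2$. Below, c and C are positive constants depending only on $j_0$.

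Put $\beta=1/T$, $\kappa=\beta\varepsilon$ and $h=\beta\mu+\ln\lambda^3$. Integration over the positions gives

$$\Xi=\sum_ne^{-\beta(n,Ln)/2}\prod_xw(n_x),\qquad w(n)=\frac{e^{hn-\kappa n^2/2}}{n!}. \tag{2.2}$$

This sum diverges for ε < 0, and we assume ε > 0.

The Morse family reaches the limit ε = 0. With $t=\lambda/\alpha$ and $S(t)=\sum_xe^{-t|x|}$, the sign of ε is that of $e^{1/\alpha}S(2t)-2S(t)$. Poisson summation gives $S(t)\le8S(2t)$. Fix $t>\ln8$ and let $e^{1/\alpha}$ decrease to $2S(t)/S(2t)$. Then $\varepsilon\downarrow0$, and (2.1) holds with a fixed $j_0$.

Let $p(h)=\lim|\Lambda|^{-1}\ln\Xi$ and $\rho=p'(h)$. Let $T_c$ be the supremum of the temperatures at which p fails to be differentiable. Put

$$g=\int_{[-\pi,\pi]^3}\frac{d^3q}{(2\pi)^3\hat L(q)},\qquad z=e^{-2\pi^2gT},\qquad T_*=\frac{\ln(1/\varepsilon)}{2\pi^2g}.$$

We say that *step k occurs with accuracy δ* if, at some $h=h_k$, the density jumps from a value within δ of k to a value within δ of k+1.

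**Theorem.** There are positive constants $T_1,\varepsilon_0,c,C$ with the following properties.

**(a)** If ε > 0 and $T\le T_1$, every step $k\ge0$ occurs with accuracy $Ce^{-c/T}$.

**(b)** If $\varepsilon\le\varepsilon_0$ and $C\ln T_*\le T\le T_*-C\ln T_*$, every sufficiently large step k occurs with accuracy $2/T$. Moreover,

$$h_k=\beta\varepsilon\left(k+\tfrac12\right)+\ln k+o(1),\qquad k\to\infty.$$

**(c)** If $\varepsilon\le\varepsilon_0$ and $T\ge T_*+C\ln T_*$, the density is continuous in h on the whole real line.

In particular, $|T_c-T_*|\le C\ln T_*$.

Part (a) includes the parameters $e^{1/\alpha}=8$, $\lambda^3\approx4.86$ of [1]. For them $S(t)\le\coth^3(t/2\sqrt3)<4$, so ε > 0.

Three elementary facts will be used.

1. Replacing $n_x$ by $\min(n_x,H)$ does not increase $(n,Ln)$. Hence the restriction $n_x\le H$ changes $|\Lambda|^{-1}\ln\Xi$ by at most $\ln(1+\sum_{n>H}w(n)/w(H))$, which tends to zero. So p exists, as it does for bounded spins. It is convex, and ρ increases from 0 to ∞.

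2. Where $p'$ exists, the empirical density $\bar n=|\Lambda|^{-1}\sum_xn_x$ converges to it in probability.

3. The measure satisfies the FKG inequality and increases stochastically with h [17]. The law of $n+1$ at h is the law at $h+\kappa$ reweighted by $\prod_xn_x$. Thus $\rho(h+\kappa)\le\rho(h)+1$, and no jump exceeds 1.

Consequently, the steps in (a) and (b) follow once we show, for all h or all large h respectively, that

$$\liminf_{N\to\infty}\mathsf E\operatorname{dist}(\bar n,\mathbb Z)\le\delta \tag{2.3}$$

with the stated δ.

## 3. An exact inequality and a functional representation of the grand partition function

**Lemma 1.** Let $w_t$ be weights on $\mathbb Z$, indexed by a totally ordered set, such that

$$w_t(n)w_{t'}(n')\le w_{t\vee t'}(n\vee n')\,w_{t\wedge t'}(n\wedge n').$$

Let $\Xi[t]\in(0,\infty)$ be the sum (2.2) with the weight $w_{t_x}$ in cell x. Then

$$\ln\Xi[t]\le|\Lambda|^{-1}\sum_x\ln\Xi[t\equiv t_x].$$

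*Proof.* Since $J\ge0$, the summand is log-supermodular in $(t,n)$. The four functions theorem [14] gives $\Xi[t]\,\Xi[t']\le\Xi[t\vee t']\,\Xi[t\wedge t']$. The left side of the claim minus the right side is therefore supermodular. It is also translation invariant, and it vanishes on constant fields.

Maximize it over fields with values in a given finite set. The maximizers are closed under translations and under ∨. The join of all translates of a maximizer is constant, so the maximum is zero. ∎

The weight w is log-concave, so the lemma applies to $w_t(n)=w(n-t)$, $t\in\mathbb Z$. A constant shift does not change Ξ. Hence

$$\mathsf E\,e^{\beta(s,Ln)}\le e^{\beta(s,Ls)/2}\qquad\text{for every } s:\Lambda\to\mathbb Z. \tag{3.1}$$

For the rest of this section, β is small and

$$\exp(-z^{-1/10})\le\kappa\le\beta^7z. \tag{3.2}$$

These conditions hold in the range of part (b). With β and κ fixed, we take h and N large.

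Let k be the largest integer with $\kappa k+\ln k\le h$, and write $h=\kappa(k+u)+\ln k$, so that $0\le u\le2$. We now write n for $n-k$. Up to a constant factor the weight is $e^{-V}$, where

$$V(n)=\tfrac\kappa2(n-u)^2+W(n),\qquad W(n)=\ln\frac{(k+n)!}{k!\,k^n}.$$

Here $W=+\infty$ for $n<-k$. The function W is convex and nonnegative, vanishes at 0, and tends to zero pointwise as $k\to\infty$.

Put

$$R=z^{-2/5},\qquad P=e^{-R^2L},\qquad \mathcal A=\frac{\beta L}{1-P},\qquad \mathcal K=\frac{\beta L}{P}.$$

The operator $\mathcal A^{-1}=\beta^{-1}\int_0^{R^2}e^{-tL}dt$ has a nonnegative kernel of total mass $R^2/\beta$. Also

$$\mathcal A\ge\beta R^{-2},\qquad \beta L\le\mathcal A\le\beta(L+R^{-2}).$$

Introduce a real field φ with the joint weight

$$\exp\Big[-\tfrac12(n-\varphi,\mathcal A(n-\varphi))-\tfrac12(\varphi,\mathcal K\varphi)-\sum_xV(n_x)\Big].$$

Integration over φ recovers (2.2). Given n, the field φ is Gaussian with mean $Pn$ and covariance $P\mathcal A^{-1}$. Summation over n gives the exact representation

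$$\Xi\propto\int e^{-(\varphi,\mathcal K\varphi)/2-\Phi(\varphi)}d\varphi,\qquad e^{-\Phi(\varphi)}=\sum_ne^{-(n-\varphi,\mathcal A(n-\varphi))/2-\sum V(n_x)}.$$

Inequality (3.1) becomes

$$\int e^{-(\varphi-s,\mathcal K(\varphi-s))/2-\Phi(\varphi)}d\varphi\le\int e^{-(\varphi,\mathcal K\varphi)/2-\Phi(\varphi)}d\varphi. \tag{3.3}$$

The symbol Γ denotes convolution with a probability kernel that does not depend on the configuration. The kernel may change from line to line. The next two lemmas are proved in appendix B.

**Lemma 2.** For every $\omega:\Lambda\to[0,1]$,

$$\mathsf E\exp\Big(\frac\kappa{32}\sum_x\omega_x\varphi_x^2\Big)\le\exp\Big(\frac{C\kappa}\beta\sum_x\omega_x\Big).$$

**Lemma 3.** For every φ,

$$|\partial_x\Phi(\varphi)-4\pi z\sin2\pi\varphi_x|\le Cz^{1+c}+C\kappa\,(1+\Gamma|\varphi|)_x+\eta_k(\Gamma\varphi^2)_x,$$

where $\eta_k\to0$ as $k\to\infty$, uniformly in N.

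Thus the effective potential is close to the periodic function $U(t)=2z(1-\cos2\pi t)$.

## 4. Behavior of the system above the critical temperature

In the range of part (c), β is small and $\kappa\ge\beta^{-C_1}z$, with $C_1$ as large as we wish. We take $\varepsilon\le10^{-3}$ and use the original occupation numbers. Put $A=\beta L+\kappa$ and $a=A(0,0)$.

**Small chemical potentials.** The model is a gas with pair potential $L+\varepsilon$ and activity $e^{h-a/2}$. Its stability constant is at most 1, and the sum of the absolute values of its Mayer function is at most 3β. By the Penrose–Ruelle theorem [18], the pressure is analytic for activities below $(3\beta e^{2\beta+1})^{-1}$. This covers $h\le1$.

**A finite-volume criterion.** For $h\ge0$ we use a criterion in the spirit of [19]. Let B be the cube of radius $R_1=\lfloor c_0/(\beta\ln\beta^{-1})\rfloor$ about 0, with $c_0$ small. Given the other cells, the weight in B is

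$$\frac{e^{-(n,A_Bn)/2+(b,n)}}{\prod_y n_y!},\qquad b_y=h+\beta\sum_{y'\notin B}J(y-y')n_{y'}\ge0.$$

Put $Y(b)=\mathsf E_b(A_Bn)_0-b_0$. Translation invariance gives $\mathsf EY=\kappa\rho_N-h$, where $\rho_N=\mathsf En_0$. We shall prove, for all $b\ge0$, that

$$\frac{\partial Y}{\partial b_y}=\operatorname{Cov}_b((A_Bn)_0,n_y)-\delta_{0y}\le\beta^{-C}(z+\kappa z^{1/2}). \tag{4.1}$$

For large $C_1$, the right side is at most $\kappa/(2|B|)$. Couple the measures at h and $h+\Delta h$ monotonically. Then

$$\kappa\Delta\rho_N-\Delta h\le\tfrac\kappa2(\Delta h+\beta\Delta\rho_N).$$

Thus $\Delta\rho_N\le3\Delta h/\kappa$ uniformly in N, which proves (c).

**Concentration in B.** Interpolate $\ln n!$ linearly, and let $\nu\in[0,\infty)^B$ minimize the resulting convex energy. We have $A_B\ge c\beta^3$ and $|B|\le\beta^{-3}$. Independent unbiased rounding of ν raises the mean energy by at most $\beta|B|$. Hence

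$$\mathsf P_b(n)\le\exp\big(\beta|B|-c\beta^3|n-\nu|^2\big).$$

The complement of the ball $|n-\nu|\le\beta^{-4}$ therefore contributes $O(z^{10})$ to the moments of $n-\nu$ of order at most two.

Minimality and $b\ge0$ give $a\nu_y+\ln(1+\nu_y)\ge\beta j_0\nu_{y'}$ for nearest neighbours in B. Consequently $\nu_y\ge(\beta j_0/2)^{3R_1}\nu_0\ge z^{0.01}\nu_0$ throughout B.

**The case $\nu_0\ge z^{-0.6}$.** All $\nu_y$ are at least $z^{-0.59}$. On the ball, replace $\ln n_y!$ by the quadratic Taylor polynomial of the log-gamma function at $\nu_y$. The total error is at most $\beta^{-C}z^{1.18}$.

We obtain a lattice Gaussian whose centre is within distance 1 of ν. Its precision matrix is $Q=A_B+\operatorname{diag}(\gamma_y)$, with $0<\gamma_y\le z^{0.59}$. The covariances change by $O(z^{1.1})$.

By FKG, $\gamma_0\operatorname{Cov}_b(n_0,n_y)\ge0$. Formulas (A.2) and (A.3) then bound the left side of (4.1) by $\beta^{-C}(z_0+z^{1.1})$, where $z_0=\exp(-2\pi^2Q^{-1}(0,0))$. If $\varepsilon\le\beta^6$, (A.1) gives $z_0\le\beta^{-C}z$. Otherwise $z_0\le z^{0.65}\le\kappa z^{1/2}$. This proves (4.1) in the first case.

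**The case $\nu_0<z^{-0.6}$.** Consider the one-cell weight $e^{tn-an^2/2}/n!$, with mean $M(t)$. Its interpolated minimizer is nondecreasing and $(1/a)$-Lipschitz in t. Let $t_0$ be the field at which this minimizer equals $z^{-0.61}$. We claim that

$$aM'(t)\le1\qquad\text{for }t\le t_0. \tag{4.2}$$

Restricting to $n\le2z^{-0.61}$ changes the variance $M'$ by $O(z^{10})$. On this range the second difference of $\ln n!$ exceeds $\gamma=z^{0.62}$. So the restricted law has a log-concave density with respect to the lattice Gaussian of precision $a+\gamma$ and the same mean. The difference of the two laws has sign pattern $-,+,-$, so the restricted law has the smaller variance. By (A.2) and (A.3), this variance is at most

$$(a+\gamma)^{-1}+C\beta^{-2}z^{0.65}\le a^{-1}-z.$$

This proves (4.2).

Put $\Psi(t)=aM(t)-t$ and $t=b_0+\beta\sum_{y\in B\setminus0}J(y)n_y$. Condition on all cells except 0. The left side of (4.1) becomes

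$$\operatorname{Cov}_b(\Psi(t),n_y)\quad(y\ne0),\qquad \mathsf E_b\Psi'(t)+\operatorname{Cov}_b(\Psi(t),M(t))\quad(y=0).$$

On the ball we have $t\le t_0$, and concentration gives $|\Psi'|\le\beta^{-C}$ everywhere. We may therefore replace $\Psi(t)$ by $\Psi(t\wedge t_0)$, with error $O(z^9)$. By (4.2) this function is nonincreasing, so FKG makes both expressions nonpositive. This completes the proof of (4.1).

## 5. Behavior of the system below the critical temperature

Two points of a discrete torus are *adjacent* if their distance in the maximum norm is 1. Let σ be an integer function on the torus. Let $\mathcal B$ be a set containing both members of every adjacent pair on which σ differs.

A component of $\mathcal B$ is *small* if it fits in a cube whose side is a quarter of that of the torus. A *contour* is either a small component or the union of all the other components. Appendix C proves the following.

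**Lemma 4.** Each contour X carries an integer function $s_X$ that equals σ on X and agrees on every adjacent pair not contained in X. The function $\sigma-\sum_Xs_X$ is constant.

For any points $x_1,x_2$ there is a family $\mathcal X$, independent of σ, that contains every contour with $x_1\in X$ or $s_X(x_1)\ne s_X(x_2)$. For $q\ge C$ it satisfies $\sum_{X\in\mathcal X}e^{-q\#X}\le Ce^{-q/2}$.

### 5.1. Low temperatures

Split $L=L_1+L_2$, where $L_1$ contains the jumps with $|v|_\infty\le r$ and both parts annihilate constants. By cubic symmetry, the quadratic terms of $\hat L_2$ and $\hat L$ are multiples of $|q|^2$. Hence $\hat L_2/\hat L$ has two bounded weak derivatives, with norm at most $C\sum_{|v|_\infty>r}|v|^4J(v)$.

In three dimensions this norm controls the sum of the absolute values of the Fourier coefficients. So we can fix r such that $L_2=m*L$ with $\|m\|_1\le1/7$.

The function $\frac78(s-m*s)$ is a convex combination of zero and signed translates of s. Hölder's inequality and (3.1) give

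$$\mathsf E\,e^{\frac78\beta(s,L_1n)}\le e^{\beta(s,Ls)/2}. \tag{5.1}$$

Take $\sigma=n$. Let $\mathcal B$ consist of the cells x for which n is not constant on the cube of radius r about x. Let $(X,s)$ be a contour.

Suppose $|x-y|_\infty\le r$ and $s_x\ne s_y$. The box spanned by x and y contains a nearest-neighbour pair in X on which n differs. The whole box therefore lies in X, and $n=s$ at x and y. It follows that

$$(s,L_1n)=(s,L_1s)\ge\tfrac67(s,Ls).$$

In the same way, every cell of X lies within distance r of a jump of s, so $\#X\le C(s,Ls)$.

By (5.1), a given pair $(X,s)$, with s taken modulo constants, occurs with probability at most $e^{-\beta(s,Ls)/4}$. The function s is fixed by its increments on at most $3\#X$ bonds, and $|s_{x_1}-s_{x_2}|\le C(s,Ls)$. Summing over these increments and using Lemma 4, we get

$$\mathsf E|n_{x_1}-n_{x_2}|\le Ce^{-c\beta}$$

for large β, uniformly in h, ε, N and the two cells. Averaging over $x_2$ gives (2.3) and proves (a).

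### 5.2. High temperatures

We return to the setting (3.2). The plan is to flatten φ near a contour by a change of variables in (3.3).

**Blocks.** Let θ be a small constant, fixed below. Put

$$\xi=(\beta/z)^{1/2},\qquad \ell=\lfloor\theta\xi\rfloor,\qquad \ell_1=\xi/\theta,\qquad K=\lceil\kappa^{-3}\rceil,$$

$$F_x=(K-1)\tanh(\varphi_x/K),\qquad G_x=\varphi_x-F_x.$$

Both $F_x$ and $G_x$ increase with $\varphi_x$, and $|G_x|\le2(1+\varphi_x^2)/K$.

Take N divisible by ℓ and divide Λ into blocks of side ℓ. The label $\sigma(B)$ of a block is the integer nearest to the mean of F on B. Let $B^+$ be the union of B and its 26 neighbours. Call B *good* if

$$\sum_{B^+}(F-\sigma(B))^2\le\beta^2\ell^3,$$

and *bad* otherwise. A good block has the same label as all its neighbours.

Every bad block satisfies

$$\beta\sum_{B^+}(\nabla F)^2+z\sum_{B^+}\operatorname{dist}(F,\mathbb Z)^2\ge c\beta^2z\ell^3, \tag{5.2}$$

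where the first sum is over nearest-neighbour pairs. Indeed, if (5.2) failed, the Poincaré inequality would put F within $C\sqrt c\,\beta$ of one integer in root mean square on $B^+$. The block would then be good.

Let $\mathcal B$ consist of the blocks within block distance $\lceil\ell_1/(\beta\ell)\rceil+4$ of a bad block. Fix a contour X, its function s, and the set $\mathcal Y$ of its bad blocks. Let $\mathcal E$ be the event that these data occur. We regard X as a set of $|X|$ cells and s as a function on cells. Then

$$|X|\le C\beta^{-3}\ell^3\,\#\mathcal Y. \tag{5.3}$$

**The change of variables.** Let $X_0=\bigcup_{B\in\mathcal Y}B^+$, and define

$$\tau_x=\frac{\big(e^{-\operatorname{dist}(x,X_0)/\ell_1}-e^{-1/\beta}\big)_+}{1-e^{-1/\beta}},\qquad \chi=\tau^2,$$

$$y=F-s,\qquad f=s+\chi y,\qquad d=Pf-s.$$

The cutoff χ equals 1 on $X_0$ and vanishes in the outer two layers of blocks of X.

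The map $\varphi\mapsto Pf$ is a strict contraction, so $\varphi\mapsto\varphi-d$ is a diffeomorphism. Its Jacobian is $\mathcal J=\det(1-PD)$, where D is diagonal and $0\le D\le(1-K^{-1})1_X$. Since $P^j(0,0)\le CR^{-3}$ for $j\ge1$, expansion of the logarithm gives

$$\ln\mathcal J\ge-CR^{-3}|X|\ln K\ge-Cz^{1.1}|X|.$$

Substitute this map in the left side of (3.3). Using $\mathcal KP=\beta L$ and $LP\le L$, we obtain

$$\mathsf E[\mathcal Je^\Delta]\le1,\qquad \Delta=\beta(f,L\varphi)-\tfrac\beta2(f,Lf)+\Phi(\varphi)-\Phi(\varphi-d). \tag{5.4}$$

We now bound Δ from below on $\mathcal E$. A bar denotes the average over the two ends of a pair. Put

$$\mathcal D=\beta\sum_{\rm nn}\bar\chi(\nabla F)^2,\qquad \mathcal V=z\sum_{X_0}\operatorname{dist}(F,\mathbb Z)^2+z\sum_{\rm good}\chi y^2,\qquad \mathcal Q=\sum_X(1+\Gamma\varphi^2).$$

The sum marked "good" is over the cells of the good blocks of X.

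**The Gaussian terms.** A pair $\{x,x'\}$ contributes $\beta J(x-x')[\nabla f\nabla\varphi-\frac12(\nabla f)^2]$. First let $|x-x'|_\infty\le\ell$.

If $s_x\ne s_{x'}$, both cells lie in bad blocks. Then $f=F$ at both, and the bracket is at least $\frac12(\nabla F)^2$.

If $s_x=s_{x'}$, then $\nabla f=\bar\chi\nabla F+\bar y\nabla\chi$. Convexity of the square and $\nabla F\nabla G\ge0$ show that the bracket is at least

$$\tfrac12\bar\chi(\nabla F)^2-2\bar y^2(\nabla\tau)^2-|\bar y\,\nabla\chi\,\nabla G|.$$

If $\nabla\chi\ne0$, both cells lie in good blocks of X. There $|y|\le\ell^{3/2}$, and at either end

$$(\nabla\tau)^2\le C|x-x'|^2\ell_1^{-2}(\chi+e^{-2/\beta}).$$

Note that $\beta\ell_1^{-2}=\theta^2z$ and $\ell^{3/2}/K\le\kappa$.

A longer pair contributes only if a fixed shortest path between its ends meets X. Since $|f|\le K$, such pairs contribute at most $Ce^{-c\ell}K^2\mathcal Q$ in absolute value. By (3.2) this is at most $\kappa\mathcal Q$. Altogether,

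$$\beta(f,L\varphi)-\tfrac\beta2(f,Lf)\ge\tfrac{j_0}2\mathcal D-C\theta^2\mathcal V-Cze^{-2/\beta}|X|-C\kappa\mathcal Q. \tag{5.5}$$

**The periodic potential.** Since s is an integer,

$$U(F)-U(F-\chi y)=U(y)-U((1-\chi)y).$$

On $X_0$ this is at least $16z\operatorname{dist}(F,\mathbb Z)^2$. Everywhere it is at least

$$8\pi z\chi y^2-24\pi z\chi y^2\,1_{\{|y|>1/4\}}.$$

On a good block the mean $y_B$ of y satisfies $|y_B|\le\beta$, so $y^21_{\{|y|>1/4\}}\le4(y-y_B)^2$. Also $\max_B\chi\le C(\min_B\chi+e^{-2/\beta})$. The Poincaré inequality and $z\ell^2\le\theta^2\beta$ now give

$$\sum_x[U(F)-U(F-\chi y)]\ge c\mathcal V-C\theta^2\mathcal D-Cze^{-2/\beta}|X|. \tag{5.6}$$

On the good blocks inside $X_0$ we have used the average of the two pointwise bounds.

**The remaining errors.** Put $\mathcal S=\mathcal D+z|X|$. Let $|\nabla f|_x$ be the sum of the absolute nearest-neighbour increments of f at x. The formula for $\nabla f$, and the Poincaré inequality on bad blocks, give

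$$\|\nabla f\|_2^2\le C\mathcal S/\beta,\qquad \|\chi y\|_2^2\le C\mathcal S/z.$$

The kernel P has first absolute moment at most CR, so $|(P-1)f|\le CR\,\Gamma|\nabla f|$. Since $d=\chi y+(P-1)f$, we have $|d|\le C\Gamma d^*$ with $d^*=\chi|y|+R|\nabla f|$. The function $d^*$ is supported in X and bounded by CKR. By the Cauchy–Schwarz inequality,

$$\|d^*\|_1+\|d^*\|_2^2\le C\mathcal S/z,\qquad z\|(P-1)f\|_1\le C(R/\xi)\mathcal S.$$

Integrate Lemma 3 along the segment from $\varphi-d$ to φ. The result shows that $\Phi(\varphi)-\Phi(\varphi-d)$ differs from $\sum_x[U(\varphi)-U(\varphi-d)]$ by at most

$$C(z^c+\kappa/z)\mathcal S+C\kappa\mathcal Q+C\eta_kK^3R\,\mathcal Q.$$

The last term is below $\kappa\mathcal Q$ for large k. Since $|U'|\le4\pi z$, replacing d by $\chi y$ and then φ by F costs at most $C(R/\xi)\mathcal S+C\kappa\mathcal Q$. Here $R/\xi=z^{1/10}\beta^{-1/2}$.

**The contour estimate.** Fix θ small and add (5.5) and (5.6). This gives

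$$\Delta\ge c(\mathcal D+\mathcal V)-C\beta^7\mathcal S-C\kappa\mathcal Q.$$

By (5.2) and (5.3), $\mathcal D+\mathcal V\ge c\beta^5z|X|$. Hence, on $\mathcal E$,

$$\Delta\ge c\beta^5z|X|-C\kappa\sum_X\Gamma\varphi^2.$$

Apply Lemma 2 with $\omega=\Gamma^{\mathsf T}1_X$, and recall that $\kappa/\beta\le\beta^6z$. The second term exceeds half of the first with probability at most $e^{-c\beta^5z|X|}$. On the rest of $\mathcal E$ we use (5.4) and the bound on $\mathcal J$. We conclude that

$$\mathsf P(\mathcal E)\le2e^{-c\beta^5z|X|}.$$

The exponent per block is $c\beta^5z\ell^3\ge z^{-2/5}$. Given X, there are at most $2(2K+1)$ choices per block for $\mathcal Y$ and s, and $\ln K\le4z^{-1/10}$. Lemma 4 therefore gives, for any two blocks,

$$\mathsf P\big(B_1\text{ is bad, or }\sigma(B_1)\ne\sigma(B_2)\big)\le\exp(-z^{-1/3}).$$

So the average of F over Λ differs from $\sigma(B_2)$ by at most $\beta+CK\exp(-z^{-1/3})$ in expectation.

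Lemma 2 gives $\mathsf E\varphi_x^2\le C/\beta$, whence $\mathsf E|G_x|\le C/(\beta K)$. The averages of φ and n differ by a centred Gaussian of variance $R^2/(\beta|\Lambda|)$. Thus (2.3) holds with $\delta=2\beta$.

**Location of the steps.** By (B.1), the pressure in the shifted variables converges as $k\to\infty$ to the pressure of the model with $W=0$. By convexity, the densities converge at every u where the limit is differentiable. The limiting density $\rho_0(u)$ is therefore within 2β of an integer.

It is also nondecreasing and satisfies $\rho_0(1-u)=1-\rho_0(u)$. Hence it crosses 1/2 by a jump at $u=1/2$. This gives the formula for $h_k$ and completes the proof of (b). ∎

## 6. Conclusions

The Morse cell fluid has first-order transitions at a fixed, finite decay length of the attraction. Its isotherm is a staircase with infinitely many steps, whereas the quartic approximation of [1] gives one. Near the limit of stability, the steps survive as long as the curvature βε of the single-cell potential is smaller than z, up to powers of T. This comparison determines $T_c$.

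The size of the mean-field error can be read off. By (A.2), the largest variance of a one-cell lattice Gaussian of small precision a is $a^{-1}+8\pi^2a^{-2}e^{-2\pi^2/a}(1+o(1))$. The mean-field criterion $\beta\operatorname{Var}=1$, with $a=\beta(1+\varepsilon)$, then gives $T\sim\ln(1/\varepsilon)/2\pi^2$. The true critical temperature is asymptotically smaller by the factor $1/g$. This is the probability that the random walk with steps J never returns, and it lies between 0.659 and 1.

Some questions remain open. The theorem says nothing for $T_1<T<C\ln T_*$. Part (b) gives no bound on the first index k that occurs, and additional small jumps within the plateaus are not excluded. The transitions come from the integer occupation of cells, so they imply nothing about the continuum Morse fluid.

## Appendix A. Lattice Gaussian sums

**The Green function.** Every nonzero orbit of the cubic group has at least six points and spans $\mathbb R^3$. Hence $J\le1/6$. Moreover, J is an average of uniform laws on sets $\{\pm v_1,\pm v_2,\pm v_3\}$ with linearly independent $v_i$.

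For such a law, the map $q\mapsto(q\cdot v_i)_i$ preserves Haar measure, so g equals Watson's integral $1.5163\ldots$ [20]. Since g is convex in J, we have $1<g<1.517$.

The bound $\hat L\ge c|q|^2$ gives $e^{-tL}(x,y)\le Ct^{-3/2}$ on $\mathbb Z^3$. Let B be a cube of radius r about 0. By time reversal and the maximal inequality, the probability that the walk is at 0 at time t, having left B earlier, is at most $C\min(1,t/r^2)t^{-3/2}$. Integration over t gives $0\le g-L_B^{-1}(0,0)\le C/r$.

Also $\|L_B^{-1}\|\le Cr^2$. Thus, if $\beta L_B\le Q\le\beta(L_B+\delta)$,

$$g-C/r-C\delta r^4\le\beta Q^{-1}(0,0)\le g. \tag{A.1}$$

Periodization changes these finite matrices by amounts that vanish as $N\to\infty$. We absorb such changes in the error terms.

**Poisson summation.** The lattice Gaussian on $\mathbb Z^B$ with precision Q and centre ψ has weight $e^{-(n-\psi,Q(n-\psi))/2}$. Its normalizing sum is proportional to

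$$\Theta(\psi)=\sum_{m\in\mathbb Z^B}e^{-2\pi^2(m,Q^{-1}m)+2\pi i(m,\psi)}.$$

Therefore

$$\mathsf E\,Q(n-\psi)=\nabla\ln\Theta,\qquad \operatorname{Cov}(Qn,n)=1+(\nabla^2\ln\Theta)\,Q^{-1}. \tag{A.2}$$

Since Θ is maximal at 0, the covariance for $\psi=0$ is at most $Q^{-1}$.

Now let $|B|\le z^{-1/100}$ and $0<Q\le\beta(L_B+1/100)$. Use $(m,Q^{-1}m)\ge|m|^4/(m,Qm)$, together with $J\le1/6$ and $L\le2$. The modulus of a term of Θ is then at most:

- $z^{0.65}$ for $|m|^2=1$;
- $z^{1.12}$ for $|m|^2=2$;
- $z^{1.47}$ for $|m|^2=3$;
- $z^{0.32|m|^2}$ for $|m|^2\ge4$.

There are at most $(2|B|+1)^j$ vectors with $|m|^2=j$. With $z_x=\exp(-2\pi^2Q^{-1}(x,x))\le z^{0.65}$, it follows that, uniformly in ψ,

$$\partial_x\ln\Theta=-4\pi z_x\sin2\pi\psi_x+O(z^{1.1}),\qquad \partial_x\partial_y\ln\Theta=O(z_x+z^{1.1}). \tag{A.3}$$

## Appendix B. The effective potential

**Proof of Lemma 2.** Let $Z(\kappa,u)$ be the partition function on $\mathbb Z^\Lambda$ with $W=0$. Normalize Ξ by using the weight $e^{-V}$, so that $\Xi\le Z(\kappa,u)$.

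As in section 2, restricting $Z(\kappa,u)$ to $|n_x|\le H$ changes its logarithm per cell by an amount that vanishes as $H\to\infty$. On this range $W\to0$. Hence

$$|\Lambda|^{-1}\ln\big(\Xi/Z(\kappa,u)\big)\to0\qquad(k\to\infty), \tag{B.1}$$

uniformly in N and $u\in[0,2]$. Jensen's inequality now gives $\Xi\ge e^{-C\kappa|\Lambda|}Z(\kappa,0)$.

We have $V(n)-\kappa n^2/8\ge\kappa n^2/4-C\kappa$. The covariance bound after (A.2) gives

$$\ln\frac{Z(\kappa/2,0)}{Z(\kappa,0)}\le\frac{C\kappa|\Lambda|}\beta.$$

So multiplying every weight by $e^{\kappa n_+^2/8}$, or by $e^{\kappa n_-^2/8}$, raises $|\Lambda|^{-1}\ln\Xi$ by at most $C\kappa/\beta$.

Apply Lemma 1 to the families $e^{-V+t\kappa n_\pm^2/8}$, $t\in[0,1]$, reversing the order for $n_-$. Convexity in t and the Cauchy–Schwarz inequality yield

$$\mathsf E\exp\Big(\frac\kappa{16}\sum\omega n^2\Big)\le\exp\Big(\frac{C\kappa}\beta\sum\omega\Big).$$

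Finally, $\varphi^2\le2P(n^2)+2(\varphi-Pn)^2$. The Gaussian field $\varphi-Pn$ is independent of n. Its covariance has diagonal at most $C/\beta$ and norm at most $R^2/\beta\ll1/\kappa$. The Gaussian determinant formula completes the proof. ∎

**Proof of Lemma 3.** Write $\mathsf E_\varphi$ for the conditional expectation given φ. Constants $C_\beta$ may depend on β, but not on k or N.

*A rough moment bound.* Let $n^*=(n-2)_+-n_-$. Given all other cells, $n_x$ has a law $\pi(j)\propto e^{-a(j-\psi)^2/2-V(j)}$. Here $a=\mathcal A(x,x)$ and $a(n_x-\psi)=(\mathcal A(n-\varphi))_x$.

The function V is nondecreasing for $j\ge2$ and nonincreasing for $j\le0$. Therefore

$$\pi(j-1)\ge\pi(j)\,[1+a(j-\psi-\tfrac12)]\quad(j\ge3),$$

$$\pi(j+1)\ge\pi(j)\,[1-a(j-\psi+\tfrac12)]\quad(j\le-1).$$

Summation by parts gives

$$\mathsf E_\varphi\big[n^*_x(\mathcal A(n-\varphi))_x\big]\le1+\tfrac a2\mathsf E_\varphi|n^*_x|.$$

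The symbol of $\mathcal A$ is analytic, so its kernel decays exponentially. For $\omega_x=e^{-\delta|x-x_0|}$ with small $\delta=\delta(\beta)$, we thus have $\|\omega^{1/2}\mathcal A\omega^{-1/2}-\mathcal A\|\le\beta/(2R^2)$. Sum the last inequality against ω and use $\mathcal A\ge\beta R^{-2}$. The Cauchy–Schwarz inequality gives

$$\mathsf E_\varphi n_x^2\le C_\beta(1+\Gamma\varphi^2)_x. \tag{B.2}$$

*A first bound on the force.* Let B be the cube of radius $R_2=\lfloor z^{-1/400}\rfloor$ about x. Put

$$Q=(\mathcal A+\kappa)_B,\qquad Y=\mathcal A(n-\varphi)+\kappa(n-u).$$

Given the cells outside B, the law in B is a lattice Gaussian reweighted by $e^{-\sum_BW}$. Its precision is Q, and its centre ψ is determined by $Q(n-\psi)=Y|_B$. By (A.1), $z_x=z(1+O(z^c))$.

If $\max_B|\psi|\le H$, the effect of W on the conditional mean of $Y_x$ tends uniformly to zero as $k\to\infty$. The complementary event contributes at most $H^{-1}\mathsf E_\varphi[(1+|Y_x|)\max_B|\psi|]$. By (B.2), this is at most $C_\beta H^{-1}(1+\Gamma\varphi^2)_x$. Let H grow slowly with k. Then (A.2) and (A.3) give

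$$-\mathsf E_\varphi Y_x=4\pi z\,\mathsf E_\varphi\sin2\pi\psi_x+O\big(z^{1+c}+\eta_k(\Gamma\varphi^2)_x\big).$$

On the other hand, $\nabla\Phi=-\mathcal A\,\mathsf E_\varphi(n-\varphi)$, so

$$(1+\kappa\mathcal A^{-1})\nabla\Phi=\kappa(\varphi-u)-\mathsf E_\varphi Y.$$

The kernel $\kappa\mathcal A^{-1}$ has mass at most $z^{1/5}$. The Neumann series gives

$$|\nabla\Phi|\le Cz+\mathcal R,\qquad \mathcal R=C\kappa\Gamma|\varphi|+\eta_k\Gamma\varphi^2. \tag{B.3}$$

It remains only to replace $\psi_x$ by $\varphi_x$ inside the sine.

*Fluctuations of the centre.* Let $v=Q^{-1}\delta_x$, extended by zero, and put $\zeta=\delta_x-(\mathcal A+\kappa)v$. Then

$$\psi_x-\varphi_x=(\zeta,n-\varphi)-\kappa(v,\varphi-u).$$

Since $\|v\|_1\le z^{-1/50}$, the second term, multiplied by z, is within the error allowed in the lemma. For the first term, (A.1) gives

$$(\zeta,\mathcal A^{-1}\zeta)\le2\big[(\mathcal A+\kappa)^{-1}(x,x)-Q^{-1}(x,x)\big]\le\frac C{\beta R_2},\qquad \|\mathcal A^{-1}\zeta\|_1\le\frac{CR^2}\beta.$$

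Completing the square, we have

$$\ln\mathsf E_\varphi e^{t(\zeta,n-\varphi)}=\tfrac{t^2}2(\zeta,\mathcal A^{-1}\zeta)+\Phi(\varphi)-\Phi(\varphi+t\mathcal A^{-1}\zeta).$$

Take $t=\pm z^{-1/1000}$. The first term on the right is at most 1. By the Cauchy–Schwarz inequality, the shift $t\mathcal A^{-1}\zeta$ is bounded in each cell by $C\beta^{-1/2}$. Applying (B.3) along the shift, and then Jensen's inequality, we get

$$\mathsf E_\varphi|(\zeta,n-\varphi)|\le Cz^{1/1000}+C(R^2/\beta)(z+\mathcal R_x).$$

Multiply by z and use $zR^2=z^{1/5}$. This proves the lemma. ∎

## Appendix C. Contours on the torus

We prove Lemma 4. If σ is not constant on a unit cube, all eight vertices lie in one component of $\mathcal B$.

Lift a small component X to $\mathbb Z^3$. Assign the increment of σ to each adjacent pair in X, and zero to all other adjacent pairs. These increments are consistent on each unit cube, so they are the increments of an integer function $s_X$. Normalize it to equal σ on the connected set X. It is constant outside the bounding box of X, and therefore defines a function on the torus. Call that constant $s_X^\infty$.

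For the remaining contour, take $\sigma-\sum_{X\text{ small}}(s_X-s_X^\infty)$. Each $s_X$ is constant on every other component, and a component that is not small leaves the bounding box of X. So this function equals σ on the remaining contour and has the required increments.

Let $N'$ be the side of the torus. Let $\mathcal X$ consist of the small connected sets whose bounding box contains $x_1$ or $x_2$, together with all nonempty unions of disjoint connected sets of size at least $N'/4$. There are at most $C^j$ sets of the first kind with j points. The sets of the second kind contribute at most

$$\exp\Big(N'^3\sum_{j\ge N'/4}C^je^{-qj}\Big)-1.$$

Both contributions are at most $Ce^{-q/2}$ for large q, uniformly in $N'$. ∎
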